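\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Homology projective planes with four singular points]{Homology projective planes with four singular points: the non-rational case and the coprime case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Q$-homology projective plane with cyclic singularities has at most three singular points if its smooth locus has trivial first homology. This is due to Hwang and Keum for non-rational and del Pezzo surfaces, and to Jo, Park and Park in general. We drop the hypothesis on the smooth locus. In the non-rational case we determine exactly which types with four or more cyclic singular points occur: there are eleven individual types and one infinite series. We also show that any $\Q$-homology projective plane with four or more quotient singularities has two local fundamental groups of even order, or two of order divisible by $3$.
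\end{abstract}

\maketitle

\section{Introduction}

The Montgomery--Yang problem concerns the number of exceptional orbits of a pseudofree circle action on the $5$-sphere. The orbit space of such an action resembles a \emph{$\Q$-homology projective plane}, that is, a normal complex projective surface $S$ with the Betti numbers of $\PP^2$. This led Koll\'ar \cite{Kol} to conjecture that such a surface with quotient singularities has at most $3$ singular points if its smooth locus $S^0$ is simply connected. The case with a non-cyclic singularity was settled in \cite{HK2}, and the cyclic case is now known in the following form.

\begin{theorem}[\cite{HK}, \cite{JPP}]\label{known}
A $\Q$-homology projective plane $S$ with cyclic singularities and $H_1(S^0,\Z)=0$ has at most $3$ singular points.
\end{theorem}

Hwang and Keum \cite[Theorems 1.4 and 1.6]{HK} proved this when $S$ is not rational or $-K_S$ is ample. Jo, Park and Park \cite[Theorem 1.5]{JPP} recently proved the remaining case.

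Without a hypothesis on $S^0$, there are at most $5$ singular points, and $5$ occur only for the type $3A_1+2A_3$ \cite{HK1}, \cite{Be}. The types with $4$ singular points have been classified when $-K_S$ is ample \cite{BH} and when $S$ is Gorenstein \cite{HKO}, \cite{Sch}. Our first result removes the hypothesis $H_1(S^0,\Z)=0$ from the non-rational case of Theorem \ref{known} and finds all the exceptions. Put
\[
G_1=A_1+A_2+A_5,\qquad G_2=A_1+2A_3,\qquad G_3=3A_2,\qquad G_4=2A_1+A_3 .
\]
Thus $G_d$ has rank $9-d$, and its determinant is $d$ times a square.

\begin{theorem}\label{main}
Let $S$ be a non-rational $\Q$-homology projective plane with cyclic singularities, and let $S'$ be its minimal resolution. Then $S$ has at most $3$ singular points, except in the following cases.
\begin{enumerate}
\item $S'$ is an Enriques surface, and the type of $S$ is $3A_1+2A_3$ or $G_d+A_d$ with $1\le d\le4$.
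\item $S'$ is minimal of general type with $K_{S'}^2=1$, and the type is $4A_2$ or $2A_1+2A_3$.
\item $S'$ is minimal of Kodaira dimension $1$, and the type is
\[
G_1+[3],\qquad G_2+[3,2],\qquad G_3+[3,2,2]\qquad\text{or}\qquad G_4+[3,2,2,2].
\]
\item $S'$ is an Enriques surface blown up $s\ge1$ times, and the type is
\[
G_4+[2^{s-1},3,2,2,s+2,2].
\]
\end{enumerate}
Every type in this list occurs on a non-rational surface.
\end{theorem}

Our second result applies to rational surfaces as well. It replaces the global hypothesis of Theorem \ref{known} by a weaker local one.

\begin{theorem}\label{local}
Let $S$ be a $\Q$-homology projective plane with quotient singularities. Suppose that at most one local fundamental group has even order and at most one has order divisible by $3$. Then $S$ has at most $3$ singular points. In particular, this holds if the orders are pairwise coprime.
\end{theorem}

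\begin{corollary}\label{six}
A $\Q$-homology projective plane $S$ with cyclic singularities has at most $3$ singular points if the order of $H_1(S^0,\Z)$ is prime to $6$.
\end{corollary}

\begin{remark}
(1) The last singularity in Theorem \ref{main}(4) has order $8s^2+12s+5$, so the non-rational surfaces with $4$ cyclic singular points are unbounded.

(2) The types $4A_2$ and $2A_1+2A_3$ show that neither condition in Theorem \ref{local} can be omitted.

(3) We do not classify the rational surfaces with $K_S$ nef and $4$ cyclic singular points. Propositions \ref{four} and \ref{volume} do apply to them.
\end{remark}

We outline the proofs. The starting point is an idea of Jo, Park and Park \cite[Theorem 1.3]{JPP}: Donaldson's theorem embeds the dual Hirzebruch--Jung chains in $\Z^r$, and the canonical class gives a vector with one coordinate $\pm3$ and all others $\pm1$. In Section 3 we obtain this vector without their hypotheses on $H_1(S^0,\Z)$ and on the points of even order. In Section 4 we place it in a family of such vectors, indexed by a product with one factor for each singular point. With four factors, the position of the coordinate $\pm 3$ is severely restricted. This yields Theorem \ref{local}, which is proved in Section 7.

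Section 5 treats the non-rational case. We show that three of the points have type $G_d$. Following \cite[Section 4]{HK}, we then take a $(-1)$-curve of small degree, and we apply the logarithmic Bogomolov--Miyaoka--Yau inequality to its complement. The examples are in Section 6. Neither Theorem \ref{known} nor a computer search is used.

\medskip\noindent{\bf Notation}

\smallskip\noindent
$\bullet$ $[n_1,\dots,n_l]$ is a chain of smooth rational curves with self-intersections $-n_j$, or the corresponding singularity. Its determinant is $|[n_1,\dots,n_l]|$, which is $1$ for the empty chain. Inside a chain, $2^k$ stands for $k$ entries equal to $2$.\\
$\bullet$ $f:S'\to S$ is the minimal resolution, and $\Lambda=H^2(S',\Z)/\text{torsion}$. Since $p_g(S')=q(S')=0$, this unimodular lattice is the group of numerical classes of divisors.\\
$\bullet$ The singular point $p_i$ has order $q_i$. Its $l_i$ exceptional curves span $R_i\subset\Lambda$.\\
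$\bullet$ $f^*K_S=K_{S'}+\sum D_i$ with $D_i$ supported on $f^{-1}(p_i)$, and $\gamma_i=-l_i-D_i^2$.\\
$\bullet$ For a set $J$ of indices, $R_J=\bigoplus_{i\in J}R_i$ and $D_J=\sum_{i\in J}D_i$. A bar denotes primitive closure. Determinants are taken in absolute value.

\section{Surfaces with cyclic singularities}

Let $S$ be a $\Q$-homology projective plane with cyclic singularities. Noether's formula gives $K_{S'}^2=9-\sum l_i$, so
\begin{equation}\label{noether}
K_S^2=9+\sum\gamma_i .
\end{equation}
For a point $[n_1,\dots,n_l]$ of order $q$, put $u_j=|[n_1,\dots,n_{j-1}]|$ and $v_j=|[n_{j+1},\dots,n_l]|$. The inverse of the intersection matrix has entries $-u_jv_k/q$ for $j\le k$. By \cite[Lemma 3.1]{HK}, the coefficients of $D$ are $d_j=1-(u_j+v_j)/q$, and
\begin{equation}\label{Dsq}
-D^2=\sum d_j(n_j-2)=\sum(n_j-2)-2+\frac{v_1+u_l+2}{q}.
\end{equation}

\begin{lemma}\label{gamma}
A point $A_{q-1}$ has $D=0$ and $\gamma=1-q$. For any other cyclic point, all coefficients of $D$ lie in $(0,1)$, and
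\[
q\ge2l+1,\qquad \gamma\ge\tfrac13-l>2-q .
\]
\end{lemma}

\begin{proof}
Adjunction reads $n_jd_j=n_j-2+d_{j-1}+d_{j+1}$. If some $n_j\ge3$, then $d_j\ge1/3$ and all coefficients are positive, so $-D^2\ge1/3$. The determinant increases strictly with each entry, and $|[2^{x-1},3,2^{y-1}]|=xy+x+y\ge2l+1$ when $x+y=l+1$.
\end{proof}

We use the following known results.

\begin{theorem}\label{facts}
Let $S$ be a $\Q$-homology projective plane with $n$ quotient singularities, and put $e_{orb}(S)=3-\sum(1-1/q_i)$.
\begin{enumerate}
\item {\rm(\cite{KM}, \cite{La})} $e_{orb}(S)\ge0$, and $K_S^2\le3e_{orb}(S)$ if $K_S$ is nef.
\item {\rm(\cite{HK1}, \cite{Be})} $n\le5$. If $n=5$, then $S'$ is an Enriques surface and the type is $3A_1+2A_3$.
\item {\rm(\cite[Lemma 3.3]{HK1})} If the singularities are cyclic and $K_S\not\equiv0$, then $q_1\cdots q_nK_S^2$ is a square.
\end{enumerate}
\end{theorem}

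\begin{theorem}[{\cite[Theorem 0.1]{La}}]\label{logbmy}
Let $(Y,C)$ be a projective log canonical surface pair with $C$ reduced and $K_Y+C$ nef and big. If $Y$ has quotient singularities, with local groups $G_p$, then
\[
\tfrac13(K_Y+C)^2\le e(Y\setminus C)-\sum_{p\notin C}\Big(1-\frac1{|G_p|}\Big).
\]
\end{theorem}

The next lemma is a variant of \cite[Proposition 4.2]{HK}.

\begin{lemma}\label{degree}
Assume $K_S$ is ample. Let $\Phi\in\Lambda$ meet every $f$-exceptional curve non-negatively. Put $z_i=\Phi\cdot f^{-1}(p_i)$, the chain being reduced, and write $f_*\Phi\equiv tK_S$. Then
\[
(t+t^2)K_S^2\ \ge\ K_{S'}\Phi+\Phi^2+\sum_i\Big(z_i+\frac{z_i(z_i-2)}{q_i}\Big).
\]
\end{lemma}

\begin{proof}
The left side is $K_S\cdot f_*\Phi+(f_*\Phi)^2$. Fix a singular point and list the components met by $\Phi$, with multiplicity, as $j_1\le\dots\le j_z$. The point contributes
\[
\sum_a\Big(1+\frac{u_{j_a}v_{j_a}-u_{j_a}-v_{j_a}}q\Big)+2\sum_{a<b}\frac{u_{j_a}v_{j_b}}q\ \ge\ z-\frac zq+\frac{z(z-1)}q
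\]
to the difference between the left side and $K_{S'}\Phi+\Phi^2$.
\end{proof}

\begin{lemma}\label{nef}
Assume $K_S$ is ample and $K_S^2<1$. Let $0\ne\Phi\in\Lambda$ be nef, with $f^*K_S-\Phi$ numerically equivalent to an effective $\Q$-divisor. Then $\Phi^2=0$. If also $K_{S'}\Phi=0$, then $\max_i z_i=1$.
\end{lemma}

\begin{proof}
Here $0<t\le1$, so $\Phi^2\le(f_*\Phi)^2<1$. If $K_{S'}\Phi=0$, Lemma \ref{degree} gives $z_i\le1$ for all $i$. The $z_i$ do not all vanish, since the orthogonal complement of $\bigoplus R_i$ is positive definite.
\end{proof}

\section{Dual chains in a diagonal lattice}

Let $S$ be any $\Q$-homology projective plane with cyclic singularities. If $p_i$ has type $\frac1q(1,a)$, its \emph{dual chain} $[b_{i,1},\dots,b_{i,m_i}]$ is the chain of $\frac1q(1,q-a)$. Let $V_i$ be the positive definite lattice with basis $y_{i,1},\dots,y_{i,m_i}$, where $y_{i,j}^2=b_{i,j}$, $y_{i,j}\cdot y_{i,j+1}=-1$, and the other products vanish. It has determinant $q_i$. Put $r=1+\sum m_i$.

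\begin{proposition}\label{embed}
There are an isometric embedding $\bigoplus V_i\subset\Z^r$ and a vector $c\in\Z^r$ with odd coordinates, with the following properties.
\begin{enumerate}
\item $c^2=r+8$, $c\cdot y_{i,1}=b_{i,1}$, and $c\cdot y_{i,j}=b_{i,j}-2$ for $j>1$.
\item The orthogonal projection $c_i$ of $c$ to $V_i\otimes\Q$ has $c_i^2=m_i-\gamma_i$.
\item For every $J$ we have $\det\bar R_J=\det\bar V_J$, and $D_J\in\Lambda$ if and only if $c_J:=\sum_{i\in J}c_i\in\Z^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a singular point and omit the index $i$. Regard $\PP^1\times(\text{disc})$ as a neighbourhood of the unknotted sphere in the $4$-sphere. By $l+m$ blow-ups we turn the central fibre into the chain
\[
[n_1,\dots,n_l,1,b_m,\dots,b_1],
\]
whose last curve is the strict transform of the original fibre. The $4$-sphere becomes $N=\#^{l+m}\overline{\mathbb{CP}}{}^2$. Let $o\in H^2(N,\Z)$ be the characteristic class that takes the value $-1$ on each of the $l+m$ orthonormal exceptional classes. On the exceptional curves it agrees with the canonical class. On the last curve it takes the value $b_1$, because the original fibre is null-homologous in $N$.

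Let $U\subset N$ be a regular neighbourhood of the subchain $[n_1,\dots,n_l]$, identified with a regular neighbourhood of $f^{-1}(p)$ in $S'$. Let $W$ be $N\setminus\operatorname{int}U$ with reversed orientation. The exceptional curves form a basis of $H_2(N)$, so $H_2(U)$ is primitive. Hence $H^2(W)=H_2(N,U)$ is torsion free, and $H_2(W)=H_2(U)^\perp$ has determinant $q$. Thus $H_2(W)=V$ and $H^2(W)=V^*$.

Put $M=S'\setminus\bigcup\operatorname{int}U_i$. The closed manifold $\widehat M=M\cup\bigcup W_i$ is positive definite with $b_2=r$. By Donaldson's theorem \cite{Do}, which needs no assumption on the fundamental group, its intersection lattice is $\Z^r$. The spin$^c$ structures with first Chern classes $K_{S'}$ and $o_i$ agree on $U_i$, since their classes agree and $H^2(U_i)$ is torsion free. They therefore glue to a spin$^c$ structure on $\widehat M$. Let $c$ be its first Chern class. It is characteristic, so its coordinates are odd. Splitting $o_i^2=-(l_i+m_i)$ along $\partial U_i$ gives $c_i^2=l_i+m_i+D_i^2$, which is (2). By \eqref{noether}, $c^2=K_S^2+\sum(m_i-\gamma_i)=r+8$. This proves (1).

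Restriction identifies both $R_i^*/R_i$ and $V_i^*/V_i$ with $H^2(\partial U_i)$, and the classes $-D_i$ and $c_i$ have the same restriction. Let $T\subset H^2(\partial M)$ be the image of the torsion subgroup of $H^2(M)$. By the Mayer--Vietoris sequence, an element of $\bigoplus R_i^*$ lies in $\Lambda$ if and only if it restricts into $T$. The same holds for $\bigoplus V_i^*$ and $\Z^r$. This proves (3).
\end{proof}

\section{Reduction steps for surfaces with four singular points}

In this section $S$ is a $\Q$-homology projective plane with exactly $4$ singular points, all cyclic. It may be rational.

\begin{proposition}\label{four}
After renumbering the points, one of the following holds.
\begin{enumerate}
\item[(a)] $q_1$ is a square, $\gamma_1=0$, and $0\ne D_1\in\Lambda$.
\item[(b)] $q_1q_2q_3$ is a square, $\gamma_1+\gamma_2+\gamma_3=-8$, $\det\bar R_{\{1,2,3\}}=1$, and $D_{\{1,2,3\}}\in\Lambda$.
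\item[(c)] There is a tuple $(\mu_1,\dots,\mu_4)$, equal to $(3,3,3,3)$ or to a permutation of $(2,2,4,4)$, such that $\det\bar R_{\{1,2,3\}}=\mu_4\le q_4$. For $i\le3$, the number $q_i/\mu_i$ is the square of an integer, $\gamma_i=1-\mu_i$, and $D_i\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le k\le m_i$ put $w_i(k)=y_{i,1}+\dots+y_{i,k}$. Proposition \ref{embed}(1) gives $c\cdot w_i(k)=w_i(k)^2$. Hence for every $t=(t_1,\dots,t_4)$ with $0\le t_i\le m_i$, the vector
\[
x(t)=c-2\sum_iw_i(t_i)
\]
has odd coordinates and square $r+8$. In other words:
\begin{equation}\label{one}
\text{exactly one coordinate of $x(t)$ is $\pm3$, and the others are $\pm1$.}
\end{equation}

Each coordinate $x_e(t)$, $1\le e\le r$, is a sum of functions of the separate variables $t_i$. Let $I(e)$ be the set of $i$ such that $x_e$ depends on $t_i$, that is, such that the $e$-th coordinate does not vanish on $V_i$. Call $e$ \emph{active} if $x_e$ takes a value $\pm3$. Each $i\in I(e)$ contributes at least $2$ to $\max x_e-\min x_e$. So $|I(e)|\le3$, and $e$ is active if $|I(e)|\ge2$. By \eqref{one}, two distinct active coordinates depend on a common variable.

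Form a graph on $\{1,2,3,4\}$ by joining $i$ and $j$ when both lie in some $I(e)$.

\medskip
Case 1: the graph is disconnected. The lattices $V_J$, for the components $J$, are supported on disjoint sets of coordinates. Call the size of the support minus the rank of $V_J$ the \emph{defect} of $J$. The defects are non-negative with sum at most $1$. At most one component has an active coordinate in its support. Any component without one is a single vertex, and we call it \emph{inert}.

Suppose an inert vertex, say $1$, has defect $0$. Then $V_1$ has finite index in a coordinate sublattice, and $c_1$ has $m_1$ nonzero entries, all $\pm1$. This gives (a); note that $\gamma_1=0$ forces $D_1\neq0$. Otherwise there is exactly one inert vertex, say $4$. It has defect $1$, and $J=\{1,2,3\}$ is a component of defect $0$. Then $\bar V_J$ is a coordinate sublattice containing $c_J$, and $c_J^2=r+8-(m_4+1)=m_1+m_2+m_3+8$. This gives (b).

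\medskip
Case 2: the graph is connected and all $|I(e)|\le2$. Any two edges meet, so the graph is a star, say with centre $4$. For $i=1,2,3$ let $F_i=\{e: i\in I(e)\}$, and let $F_0$ consist of the remaining coordinates. These four sets are disjoint. The number of entries $\pm3$ of $x(t)$ in $F_i$ depends only on $t_i$ and $t_4$, and for $F_0$ only on $t_4$. The four numbers add up to $1$, so each depends only on $t_4$. We say that a value of $t_4$ has \emph{colour} $i$ if the entry $\pm3$ lies in $F_i$. The colours $1,2,3$ all occur.

Let $e\in F_i$ with $i\geq1$. For two values of $t_4$, neither of colour $i$, the two functions $t_i\mapsto x_e$ are non-constant, take values $\pm1$, and differ by a constant. Hence they coincide.

After renumbering, choose values $k<k'<k''$ of $t_4$ with colours $1,2,3$. Fix $t_1,t_2,t_3$, and let $x,x',x''$ be the corresponding vectors. Then
\[
(x'-x)\cdot(x'-x'')=-4\,(y_{4,k+1}+\dots+y_{4,k'})\cdot(y_{4,k'+1}+\dots+y_{4,k''})=4 .
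\]
Now compute the same product in coordinates. We have $x'=x''$ on $F_1$ and $x'=x$ on $F_3$, so these sets contribute $0$. On $F_0$ all entries are $\pm1$, so the contribution is non-negative. On $F_2$ we have $x=x''$, so the contribution is the square of $(x'-x)|_{F_2}$. This vector is nonzero, has even entries, and is orthogonal to $V_2$. By the definition of $F_2$ it has at least two nonzero entries, so its square is at least $8$. Thus Case 2 does not occur.

\medskip
Case 3: the graph is connected and some $|I(e)|=3$. We call such an $e$ a \emph{triple}. If $I(e)=\{1,2,3\}$, then
\[
x_e=a_1(t_1)+a_2(t_2)+a_3(t_3)
\]
with non-constant functions $a_i$ taking values $\pm1$. With any one variable prescribed, we can still make $x_e=\pm3$. So every other active coordinate shares at least two variables with $e$. By connectedness there is therefore a second triple $e'$, say with $x_{e'}=a_1'(t_1)+a_2'(t_2)+a_4(t_4)$.

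By \eqref{one}, the equalities $a_1=a_2$ and $a_1'=a_2'$ never hold together. So the images of $(a_1,a_1')$ and $(a_2,a_2')$ in $\{\pm1\}^2$ are disjoint. Each image surjects onto both factors, so it contains an antipodal pair. The images are therefore the two antipodal pairs, that is,
\begin{equation}\label{pair}
(a_1',a_2')=\pm(a_1,-a_2).
\end{equation}
The same argument applies to any two triples with different sets of variables.

An active coordinate that is not a triple would depend exactly on $t_1,t_2$. This is impossible, since by \eqref{pair} one of $x_e,x_{e'}$ can be made $\pm3$ for any given $t_1,t_2$. If $e''\ne e$ is a triple with $I(e'')=I(e)$, then comparison with $e'$ gives $\pm x_{e''}=a_1+a_2+a_3''$, and \eqref{one} forces $a_3''=-a_3$. The same holds with $e$ and $e'$ interchanged. Any other triple can be compared with both $e$ and $e'$. So every active coordinate has the form $\pm a_i\pm a_j\pm a_k$.

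Such a sum equals $\pm3$ for exactly $4$ of the $16$ values of $(a_1,\dots,a_4)$. Hence there are exactly four active coordinates, and on them $x(t)=\sum a_i(t_i)h_i$ with nonzero vectors $h_i\in\{0,\pm1\}^4$. This sum always has square $12$, so the $h_i$ are pairwise orthogonal. Each of the four coordinates vanishes on exactly one $h_i$. By orthogonality, the numbers of zeros of the $h_i$ all have the same parity, so up to order they are $(1,1,1,1)$ or $(2,2,0,0)$. Thus the numbers $\mu_i=h_i^2$ are as in (c).

Let $E_i=\{e:I(e)=\{i\}\}$. Then $V_i\subset\Z h_i\oplus\Z^{E_i}$ and $V_i\not\subset\Z^{E_i}$, so $q_i\ge\mu_i$ by the Cauchy--Binet formula. Since $\sum(1+|E_i|)\le r=1+\sum m_i$, the inclusion has finite index for at least three indices, say $i=1,2,3$. For these, $q_i/\mu_i$ is a square, and $c_i=\pm h_i+c|_{E_i}$ is integral with square $\mu_i+m_i-1$. Finally, $\bar V_{\{1,2,3\}}$ is the sum of a coordinate sublattice and $h_4^\perp\subset\Z^4$, so it has determinant $\mu_4$. This gives (c).
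\end{proof}

\begin{corollary}\label{dichotomy}
Either $0\ne D_J\in\Lambda$ for some $J$, or three of the points have type $G_d$ for some $d$, and their exceptional curves span a lattice whose primitive closure has determinant $d$.
\end{corollary}

\begin{proof}
If the first alternative fails, we are in case (b) or (c), and $p_1,p_2,p_3$ are rational double points. In case (b), $q_1+q_2+q_3=11$ and $q_1q_2q_3$ is a square, which leaves only the orders $2,3,6$. In case (c), $q_i=\mu_i$ for $i\le3$, and $d=\mu_4$.
\end{proof}

\begin{proposition}\label{volume}
If $K_S$ is ample and $K_S^2\ge1$, then $K_S^2=1$ and $S$ has type $4A_2$ or $2A_1+2A_3$.
\end{proposition}

\begin{proof}
By Theorem \ref{facts}(1), $\sum1/q_i\ge1+K_S^2/3\ge4/3$. We use \eqref{noether} and Lemma \ref{gamma} throughout.

In cases (a) and (b), the point $p_1$ or $p_4$, respectively, has $\gamma\ge0$ and hence order at least $4$. The reciprocals of the other three orders add up to at least $13/12$. So these orders are $(2,3,3)$, $(2,3,4)$, or $(2,2,q)$ with $q\le12$. The first two give $K_S^2\ge3>3e_{orb}(S)$. For the last, the point of order $q$ satisfies
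\[
8-q\le7+\gamma\le K_S^2\le\tfrac34+\tfrac3q .
\]
Thus $q\ge7$ and $\gamma<-5$. Then $l\ge6$ and $q<2l+1$, so the point is $A_{q-1}$. In case (a), $K_S^2=8-q$ forces $q=7$, and $28q_1$ is not a square, contrary to Theorem \ref{facts}(3). In case (b), $\gamma=-6$ forces $q=7$, and $q_1q_2q_3=28$ is not a square.

In case (c) we have $q_i\ge\mu_i$ for all $i$, and $K_S^2=\mu_4+\gamma_4$. If all $\mu_i=3$, then all $q_i=3$ and $K_S^2=1$, so the type is $4A_2$. Otherwise $\sum1/\mu_i=3/2$. An order $q_i\ge4\mu_i$ would lower this sum by at least $3/16>1/6$. So $p_1,p_2,p_3$ have type $G_2$ or $G_4$.

For $G_2$ we need $1\le2+\gamma_4\le3/q_4$, which holds only for $A_1$. For $G_4$ we have $q_4\geq 4$, and $q_4K_S^2$ is a square integer between $q_4$ and $3q_4/4+3$. So $(q_4,\gamma_4)$ is $(4,-3)$, $(8,-23/8)$ or $(9,-3)$. The first pair is $A_3$. The other two are not rational double points, so they need $l_4\ge4$. This leaves only $[3,2,2,2]$, which has $\gamma=-32/9$.
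\end{proof}

\section{Proof of Theorem \ref{main}: the possible types}

Let $S$ be non-rational with at least $4$ singular points, all cyclic. Since $q(S')=0$, the surface $S'$ has non-negative Kodaira dimension. Let $Z$ be its minimal model. We also write $K_Z$ for its pull-backs. By Theorem \ref{facts}(2) we may assume that there are exactly $4$ singular points.

If $K_S\equiv0$, then $-\sum D_i\equiv K_{S'}$ is pseudo-effective, so all $D_i=0$. Then $S'$ is an Enriques surface and $\sum l_i=9$, and Corollary \ref{dichotomy} gives case (1). Otherwise $K_S$ is ample. If $K_S^2\ge1$, Proposition \ref{volume} gives case (2). From now on we assume that
\[
K_S\text{ is ample and }K_S^2<1 .
\]

\medskip
{\bf Step 1.} No nonzero $D_J$ lies in $\Lambda$.

\begin{proof}
Suppose $0\ne B=D_J\in\Lambda$. The class $K_{S'}+B$ is orthogonal to every component of $B$. If it is negative on a curve $E$, then $E$ is a $(-1)$-curve and $0\le BE<1$. As $BE$ is an integer, $E$ is disjoint from $B$. Contracting such curves in turn, we reach a smooth surface $S''$ on which $\Phi=K_{S''}+B$ is a nonzero nef integral class. Apply Lemma \ref{nef} to its pull-back. First $\Phi^2=0$, and so $K_{S''}\Phi=0$. Then there is an $f$-exceptional curve $H$ with $\Phi H=1$. In particular $\Phi$ is primitive. The support of $B$ is a union of whole chains and does not contain $H$. So $H$, and also its image in $S''$, is disjoint from $B$.

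Write $K_{S''}=K_Z+A$, where $A$ is effective and integral with support the exceptional locus of $S''\to Z$. Then $\Phi K_Z=\Phi A=0$. By the Hodge index theorem, $K_Z\equiv j\Phi$ for an integer $j\ge0$. Since $(1-j)\Phi\equiv A+B$ is effective and nonzero, $j=0$. Thus $Z$ is an Enriques surface, and $2\Phi$ is the fibre class of an elliptic fibration on $Z$. Such a fibration has exactly two double fibres.

The divisor $A+B$ is vertical with square zero. So $A+B=\sum\lambda_kF_k$, where the $F_k$ are full fibres on $S''$, $\lambda_k>0$, and $\sum\lambda_k=1/2$. A component of $F_1$ met by $H$ is not in $B$, so its coefficient in $A+B$ is a positive integer. Its multiplicity in $F_1$ is therefore at least $1/\lambda_1\ge2$. Since $HF_1=2$, we get $\lambda_1=1/2$, and the double cover $H\to\PP^1$ is branched at $F_1$. As $H$ is rational, this cover is branched only at the two double fibres. So $F_1$ is a double fibre and $A+B=F_1/2$ has integer coefficients. This contradicts Lemma \ref{gamma}.
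\end{proof}

By Corollary \ref{dichotomy}, the exceptional divisor of $f$ is $G+X$, where $G$ has type $G_d$ and $X=X_1+\dots+X_l$ is a chain $[n_1,\dots,n_l]$ of order $q$. Let $D$ be its discrepancy divisor. Theorem \ref{facts} gives
\begin{equation}\label{bounds}
qK_S^2\le3\ \ (d\le3),\qquad qK_S^2\le\tfrac34q+3\ \ (d=4),\qquad dqK_S^2\text{ is a square.}
\end{equation}
By Lemma \ref{nef}, $K_Z^2=0$. Hence $S'\to Z$ consists of $s=-K_{S'}^2=l-d$ blow-ups.

\medskip
{\bf Step 2.} If $s=0$, then case (3) holds.

\begin{proof}
The class $K_{S'}$ is nef with square zero. It is nonzero, since $K_S\not\equiv0$. Lemma \ref{nef} gives $\sum(n_j-2)=1$, so $X=[2^{x-1},3,2^{y-1}]$ with $x+y=d+1$. By \eqref{Dsq}, $qK_S^2=xy$. For $d\le4$, the number $dxy$ is a square only when $\{x,y\}=\{1,d\}$.
\end{proof}

In the remaining steps $s\ge1$.

\medskip
{\bf Step 3.} Every $(-1)$-curve $E$ is disjoint from $G$.

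\begin{proof}
The primitive closure of the lattice of $G$ is orthogonal to $K_{S'}$, hence even. It has rank $9-d$ and determinant $d$, so it is $E_8$, $E_7$, $E_6$ or $D_5$. Every nonzero vector of its dual has square at most $-1$. Let $\Gamma$ be the effective $\Q$-divisor supported on $G$ such that $E+\Gamma$ is orthogonal to all components of $G$. It lies in this dual lattice. If $\Gamma\ne0$, then $(E+\Gamma)E=(E+\Gamma)^2=-1-\Gamma^2\ge0$. So $E+\Gamma$ is nef, which contradicts $K_{S'}(E+\Gamma)=-1$.
\end{proof}

\medskip
{\bf Step 4.} There is a $(-1)$-curve $E$ with $EX=2$.

\begin{proof}
The divisor $K_{S'}-K_Z$ is a sum of $s$ effective divisors, each containing a $(-1)$-curve. As in \cite[Lemma 4.3]{HK}, there is therefore a $(-1)$-curve $E$ with $f_*E\equiv tK_S$ and $0<t\le1/s$. Put $z=EX$. Since $0<f^*K_S\cdot E=DE-1$, we have $z\ge2$. Lemma \ref{degree} gives $(t+t^2)K_S^2\ge z-2$, so $z=2$ if $s\ge2$.

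Suppose that $s=1$ and $z\ge3$. Then $\sum(n_j-2)=(K_Z+E)X\ge3$. By \eqref{Dsq},
\[
1>K_S^2=\sum(n_j-2)-3+\frac{v_1+u_l+2}q .
\]
So $\sum(n_j-2)=3$ and $qK_S^2=v_1+u_l+2>3$. By \eqref{bounds}, we have $d=4$ and $l=5$, the number $v_1+u_5+2$ is a square, and
\begin{equation}\label{ends}
v_1+u_5\le\tfrac34q+1 .
\end{equation}
Note that $q>12$. If an end of the chain, say $n_1$, equals $2$, then $n_2+n_5\le7$, and
\[
\frac{v_1}q+\frac{u_5}q>\frac{n_2}{2n_2-1}+\frac1{n_5}>\frac56 ,
\]
contrary to \eqref{ends}. Otherwise, up to reversal, $X$ is $[4,2,2,2,3]$, $[3,3,2,2,3]$ or $[3,2,3,2,3]$. The values of $(q,v_1+u_5)$ are $(29,22)$, $(41,34)$ and $(45,38)$. The first fails the square condition, and the others fail \eqref{ends}.
\end{proof}

The curve $E$ meets $X$ transversally in two distinct smooth points. We see this as in \cite[Lemma 5.4]{HK}. If $E$ passes through a node of $X$, blow up the node. If $E$ is tangent to $X$, blow up twice to separate them. In both cases the total transform of $G+X+E$, with the last exceptional curve removed, consists of six disjoint Hirzebruch--Jung chains. Contracting them gives a $\Q$-homology projective plane, contrary to Theorem \ref{facts}(2).

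Thus $X+E$ is a cycle $C$ with at most two chains attached, which we call \emph{tails}. Put $P=K_{S'}+C+\Theta$, where $\Theta$ is the $\Q$-divisor supported on the tails such that $P$ is orthogonal to all their components. On a tail of determinant $\tau$, the coefficients of $\Theta$ lie in $\frac1\tau\Z$, and the component meeting $C$ has coefficient $1-1/\tau$.

\medskip
{\bf Step 5.} We have $d=4$, there is exactly one tail, its determinant $\tau$ is at most $4$, and $PK_{S'}=0$.

\begin{proof}
The divisor $P-f^*K_S=C+\Theta-D$ has positive coefficients on $C$ and is orthogonal to the components of the tails. So it is effective. Hence $P$ is positive on every curve outside $G+X+E$. It vanishes on $G$ and on the tails. On a component of $C$ its degree is the sum of $1-1/\tau$ over the tails meeting that component. So $P$ is nef, and $P^2\ge K_S^2>0$.

Contract $G$ and the tails. The resulting surface, together with the image of $C$, is a log canonical pair whose log canonical class pulls back to $P$. The complement of the boundary is $S\setminus f(E)$, which has Euler number $2$. By Theorem \ref{logbmy},
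\[
0<P^2\le3\Big(\frac1{q_1}+\frac1{q_2}+\frac1{q_3}-1\Big),
\]
where $q_1,q_2,q_3$ are the orders in $G_d$. The right side is $0$ for $d\le3$. Hence $d=4$, and
\[
\frac34\ge P^2=PK_{S'}+\sum_{\text{tails}}\Big(1-\frac1\tau\Big),\qquad PK_{S'}\ge0 .
\]
So there is at most one tail. If there were none, $P$ would be orthogonal to all components of $G+X+E$, which span $\Lambda\otimes\Q$. So there is exactly one, and $0\le PK_{S'}\le1/\tau-1/4$. Since $\tau P$ is integral, $PK_{S'}=0$.
\end{proof}

\medskip
{\bf Step 6.} Case (4) holds.

\begin{proof}
We may assume that $E$ meets $X_1$ and $X_k$, and that the tail is $X_{k+1}+\dots+X_l$. Since $P$ is nef and big and $PK_{S'}=0$, we have $K_Z\equiv0$, and $P$ vanishes on the exceptional locus of $S'\to Z$. So $Z$ is an Enriques surface, and this locus lies in $G+E+X-X_k$. Each of its connected components contains a $(-1)$-curve, which can only be $E$. Hence the locus is $E+X_1+\dots+X_{s-1}$, with $s\le k$ and $n_1=\dots=n_{s-1}=2$.

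The tail is disjoint from this locus, so it consists of $(-2)$-curves and $\tau=l-k+1$. The image of $C$ in $Z$ has $h=k-s+1$ components, and $h+\tau=l-s+2=6$. In particular $h\ge2$. So the images of $X_s,\dots,X_l$ are five $(-2)$-curves on $Z$, forming a cycle of length $h$ with a tail of length $\tau-1$.

The class of the cycle and the first curve of the tail span a unimodular plane. Its complement in the lattice of the five curves is $A_{h-1}\oplus A_{\tau-2}$. Together with $G$, the five curves therefore span a lattice of determinant $16h(\tau-1)$, of finite index in a unimodular lattice of rank $10$. For $\tau=2,3,4$ the number $h(\tau-1)$ is $4,6,6$. So $\tau=2$ and $h=4$. Undoing the $s$ contractions gives $n_s=3$ and $n_k=s+2$. Thus $X=[2^{s-1},3,2,2,s+2,2]$.
\end{proof}

\section{Proof of Theorem \ref{main}: existence}

The five types in (1) occur by \cite[Theorem 1.1]{Sch}; three of them were realized earlier in \cite{HKO}. The types in (2) were realized by Keum \cite{Ke} and Frapporti \cite{Fr}; see \cite[Remark 1.2]{HKO}. The type $G_3+[3,2,2]$ occurs on the quotient of a fake projective plane by a group of order $21$ \cite{Ke}. For the other types we use Kond\=o's base change construction of Enriques surfaces \cite{Ko} (see also \cite[Section 4]{Sch}) and its analogue of order $3$.

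\subsection{The construction}
Let $Y\to\PP^1$ be a rational elliptic surface with zero section $O$ whose singular fibres are multiplicative. Take a cyclic base change of degree $\nu\in\{2,3\}$. Let $\widetilde Y$ be its relatively minimal model, and let $\sigma$ generate the deck group. Suppose that $Q$ is a section of $\widetilde Y$ such that
\begin{itemize}
\item $Q$ is disjoint from $O$, and its trace $Q+\sigma Q+\dots+\sigma^{\nu-1}Q$ is zero;
\item over each of the two branch points, either the fibre is smooth or $Q$ meets a non-identity component.
\end{itemize}
Let $g$ be $\sigma$ followed by translation by $Q$. It has order $\nu$. On each invariant fibre, $g$ is a nonzero translation of a smooth curve or a nontrivial rotation of a cycle, so it acts freely. Since $\chi(\mathcal O_{\widetilde Y})=\nu$ and $q(\widetilde Y)=0$, the quotient $Z=\widetilde Y/\langle g\rangle$ has $p_g=q=0$ and $b_2=10$. It has the same singular fibres as $Y$, except that the two fibres over the branch points have multiplicity $\nu$. It is an Enriques surface if $\nu=2$, and has Kodaira dimension $1$ if $\nu=3$.

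The sections $O,gO,\dots,g^{\nu-1}O$ are disjoint. Their image $H\subset Z$ is a smooth rational curve with $H^2=-\nu$, which meets each reduced multiple fibre once.

\subsection{The type $G_1+[3]$}
Let $Y$ have singular fibres $I_6,I_3,I_2,I_1$. Its Mordell--Weil group is $\Z/6$ \cite{MP}. A section $Q$ of order $3$ meets the identity component of $I_2$. Its height is zero, so its local contributions \cite{Sh} add up to $2$. They must be $4/3$ at $I_6$ and $2/3$ at $I_3$, so $Q$ meets non-identity components there. Take $\nu=3$, branched at these two fibres. Then $H$ meets exactly one component of each reducible fibre. The remaining components form $A_5+A_2+A_1$. Contracting them and $H$ gives the required surface.

\subsection{The infinite series}
From now on $Y$ is the surface
\begin{equation}\label{W}
y^2=x(x+\alpha^2)(x+\beta^2),\qquad(\alpha:\beta)\in\PP^1 .
\end{equation}
It has fibres $I_4$ at $\alpha=0$ and $\beta=0$, fibres $I_2$ at $\alpha=\pm\beta$, and finite Mordell--Weil group. A section meets a non-identity component exactly where two of $x$, $x+\alpha^2$, $x+\beta^2$ vanish.

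Take $Q=(0,0)$ and $\nu=2$, branched at $\alpha\beta=0$. The $(-2)$-curve $H$ meets exactly one component of each reducible fibre. In the fibres over $\beta=0$ and $\alpha=\pm\beta$, the remaining components form $G_4$. Let $C_0,\dots,C_3$ be the cycle over $\alpha=0$, with $HC_0=1$. Blow up $C_0\cap C_1$. Then, $s-1$ more times, blow up the point where the last exceptional curve meets the strict transform of $C_0$. The first $s-1$ exceptional curves and $C_1,C_2,C_3,C_0,H$ form the chain $[2^{s-1},3,2,2,s+2,2]$. Together with $G_4$ these are $s+9$ curves on a surface with $b_2=s+10$. Contracting them realizes case (4).

\subsection{The type $G_2+[3,2]$}
Put $a=t(t^2+3)$ and $b=3t^2+1$, regarded as binary cubic forms. Since $a\pm b=(t\pm1)^3$, any two independent linear combinations $\alpha,\beta$ of $a,b$ define a cyclic triple cover ramified at $t=\pm1$. A solution of \eqref{W} in polynomials with $\deg x\le6$ and $\deg y\le9$ is a section $Q$ of $\widetilde Y$ disjoint from $O$.

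Suppose that the fibres over the branch points are smooth. The trace of $Q$ is a torsion section of $Y$. By the height formula it is zero if it meets every identity component. So it suffices to check that, over each singular fibre of $Y$, the three components met by $Q$ add up to zero in the component group.

Take $\alpha=\lambda a+b$ and $\beta=\lambda a-b$ with $\lambda^2=32/27$. The fibres over the branch points are smooth. Expanding verifies the identities
\begin{align*}
x&=\tfrac1{27}\,t^2(7t^2-3)^2,\\
x+\alpha^2&=\tfrac13(t^2+3)(b+3\lambda t)^2,\\
x+\beta^2&=\tfrac13(t^2+3)(b-3\lambda t)^2,
\end{align*}
the first being the definition of $x$. The product is a square, so we get a section $Q$. Two of these sextics vanish together only at $t^2=-3$. Thus $Q$ meets identity components except over $\alpha+\beta=0$. There, at $t=0,\pm\sqrt{-3}$, it meets the components $0,1,1\in\Z/2$. So its trace is zero.

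At $t=0$ the sections $O$, $Q$, $Q+\sigma Q$ meet the components $0,0,1$. Hence the $(-3)$-curve $H$ meets the component $C_1$ of this fibre once, and $H+C_1$ is a chain $[3,2]$. In the other three reducible fibres, the components missing $H$ form $G_2$. We contract these nine curves.

\subsection{The type $G_4+[3,2,2,2]$}
Let $\zeta$ be a root of $3\zeta^2+14\zeta+27=0$. Take $\alpha=\lambda a$ and $\beta=b$ with $\lambda^2=4(3\zeta-1)/27$. As $\zeta$ is not real, the fibres over the branch points $\alpha/\beta=\pm\lambda$ are smooth. This time the identities are
\begin{align*}
-3x&=(t^2+3)(\zeta t^2+1)^2,\\
-3(x+\alpha^2)&=(t^2+3)\big((\zeta-\tfrac23)t^2-1\big)^2,\\
-3(x+\beta^2)&=t^2(\zeta t^2+3\zeta+8)^2 .
\end{align*}
They define a section $Q$ with $x$ even and $y$ odd in $t$. Again two of the sextics vanish together only at $t^2=-3$, which now lies over the fibre $I_4$ at $\alpha=0$. There $x$ has simple zeros, so $Q$ meets a component $\pm1\in\Z/4$, determined by the value $\pm1$ of $y/(\beta x)$. This function is odd in $t$. So at $t=0,\pm\sqrt{-3}$ the section meets the components $0,1,-1$, and its trace is zero.

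For a suitable numbering $C_0,\dots,C_3$ of this cycle on $Z$, we get $HC_0=2$, $HC_1=1$ and $HC_2=HC_3=0$. Thus $H+C_1+C_2+C_3$ is a chain $[3,2,2,2]$. In the other reducible fibres, the components missing $H$ form $G_4$. Contracting these nine curves completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{local}}

Suppose that $S$ satisfies the hypothesis and has $n\ge4$ singular points. By Theorem \ref{facts}, $n=4$ and $\sum1/q_i\ge1$. Since $\frac14+\frac13+\frac25<1$, one order equals $2$. The others are odd. Non-cyclic quotient singularities have even order greater than $2$, so all four points are cyclic. The possible orders are
\[
(2,3,5,q),\qquad(2,3,7,q)\ \ (q\le41),\qquad(2,3,11,q)\ \ (q\le13),
\]
with $q$ prime to $6$, and $(2,5,5,q)$ with $q\in\{5,7,9\}$.

We apply Proposition \ref{four}. Case (c) contradicts the hypothesis. In case (b), neither $2$ nor $3$ can be among the three orders with square product, so these are $5,5,9$. A point of order $5$ has $\gamma\in\{-4,-\frac85,\frac45\}$, and a point of order $9$ has $\gamma\in\frac19\Z$. Since the sum is $-8$, both points of order $5$ are $A_4$, and the point of order $9$ satisfies (a). So we may assume that (a) holds.

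Then $q_1$ is an odd square, and the other orders are $(2,3,5)$, $(2,3,7)$ or $(2,5,5)$. In each case $3e_{orb}(S)<1$. Let $B$ be an integral divisor numerically equivalent to $D_1$. We have $(K_{S'}+B)B=0$ and $h^0(-B)=0$, so $|K_{S'}+B|\ne\emptyset$ by Riemann--Roch. Hence $K_S$ is nef, and
\[
K_S^2=9+\gamma_2+\gamma_3+\gamma_4\le3e_{orb}(S)<1 .
\]
By Lemma \ref{gamma}, the points $p_2,p_3,p_4$ have type $A_1+A_2+A_6$ or $A_1+2A_4$, and $K_S\equiv0$.

As $q(S')=0$, the divisor $K_S$ is torsion. Its order $I$ is at least $3$, since its local index at $p_1$ is odd and greater than $1$. The canonical cover of degree $I$ has only rational double points and trivial canonical class, and it is \'etale over $p_2,p_3,p_4$. Its minimal resolution is a K3 or abelian surface containing a negative definite configuration of $9I\ge27$ curves. This is impossible, and Theorem \ref{local} follows.\qed

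\begin{proof}[Proof of Corollary \ref{six}]
Suppose that $S$ has at least $4$ singular points, and put $R=\bigoplus R_i$. By Theorem \ref{local}, the $\ell$-part of $R^*/R=\bigoplus\Z/q_i$ is not cyclic for some $\ell\in\{2,3\}$. The discriminant group of $\bar R$ is cyclic, because $R^\perp$ has rank one and $\Lambda$ is unimodular. So $\ell$ divides the order of $\bar R/R$. This group is the group $T$ in the proof of Proposition \ref{embed}. It is a quotient of the torsion subgroup of $H^2(S^0,\Z)$, which is isomorphic to the finite group $H_1(S^0,\Z)$.
\end{proof}

\end{document}
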